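# A solution of Leont'ev's problem on entire functions of completely regular growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an entire function of exponential type with simple zeros, whose indicator diagram has interior points. We prove that if $|L'|$ has maximal growth on the zero set, then $L$ is of completely regular growth. This answers a question of A. F. Leont'ev from the early 1970s. It follows that Leont'ev's exponential series in a convex domain represent the functions they expand as soon as they converge. For every order $\rho\le1$ we also determine the indicators for which regular growth of a subharmonic function on the support of its Riesz measure forces completely regular growth in the plane. For every $\rho>1$ this implication fails, even for a constant indicator.

## 1. Introduction

Let $\rho>0$. Let $v\not\equiv-\infty$ be subharmonic in $\mathbb C$ and of *finite type at order $\rho$*, that is, $v(z)\le C(1+|z|^\rho)$. Put
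$$h(\theta)=\limsup_{r\to\infty}r^{-\rho}v(re^{i\theta}),\qquad H(re^{i\theta})=r^\rho h(\theta).$$
The *indicator* $h$ is $\rho$-trigonometrically convex: $\sigma_h:=h''+\rho^2h$ is a nonnegative $2\pi$-periodic measure.

The function $v$ is of *completely regular growth* (c.r.g.) if $v(z)=H(z)+o(|z|^\rho)$ as $z\to\infty$ outside a family of discs such that the radii of those centred in $|z|<R$ have sum $o(R)$. For an entire function $L$ these notions refer to $v=\log|L|$. By the Levin–Pfluger theory [Lv], c.r.g. is equivalent to regular distribution of the zeros.

Khabibullin and Khasanova [KK] study balayage onto a closed system of rays $S$, which produces subharmonic functions that are harmonic off $S$. Their Theorem 9 says when regular growth on $S$ propagates to the whole plane. We study this propagation for arbitrary closed sets. For discrete sets it is a classical open problem.

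### Leont'ev's problem

Suppose $L$ has simple zeros $\lambda_n$. Cauchy's inequality gives $\log|L'(\lambda_n)|\le H(\lambda_n)+o(|\lambda_n|^\rho)$. Leont'ev's condition is that this bound is attained:
$$\log|L'(\lambda_n)|\ge H(\lambda_n)-o(|\lambda_n|^\rho),\qquad n\to\infty. \tag{L}$$

The condition comes from the following setting. Let $\rho=1$, let $D\ni0$ be a bounded convex domain, and suppose $H(\lambda)=\max_{z\in\overline D}\operatorname{Re}\lambda z$. To a function $f$ holomorphic near $\overline D$ one associates the series
$$\sum_n a_n(f)e^{\lambda_nz},\qquad a_n(f)=\frac1{2\pi i}\oint f(t)\psi_n(t)\,dt. \tag{1}$$
Here $\psi_n$ is the Borel transform of $L(\lambda)/\big((\lambda-\lambda_n)L'(\lambda_n)\big)$, and the contour surrounds $\overline D$. Leont'ev [Le1], [Le2, Ch. IV] proved that (1) converges to $f$ in $D$ for all such $f$ if and only if both (L) and the following condition hold:
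$$\log|L(\lambda)|\ge p|\lambda|\ \text{ on circles }|\lambda|=R_j\to\infty,\ \text{ for some }p>0. \tag{2}$$
Since $h>0$, c.r.g. implies (2). **Leont'ev's problem** asks whether (L) alone implies c.r.g.

The best results I know of are due to Sherstyukov, and they require further information about $L$ away from its zeros. The answer is positive if the lower indicator of $L$ is positive or trigonometrically convex [S1], or if $L$ is "not too small" on a straight line [S2]. The paper [S2] records the problem as unsolved after more than forty years. See also the survey [S3].

### Results

**Theorem 1.** *Let $L$ be an entire function of exponential type with simple zeros, whose indicator diagram has interior points. If (L) holds with $\rho=1$, then $L$ is of completely regular growth.*

In particular, condition (2) in Leont'ev's criterion is redundant.

**Corollary.** *In the setting of (1), the following are equivalent.*

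1. *For one number $\xi$ with $L(\xi)\ne0$, the series (1) of $f(z)=e^{\xi z}$ converges at every point of $D$.*
2. *Condition (L) holds.*
3. *Every $f$ holomorphic near $\overline D$ is the sum of its series (1) in $D$.*

Theorem 1 is a case of a general criterion. We say that $v$ *grows regularly on a set $S$* if for every sequence $z_n\in S$, $z_n\to\infty$, there are points $\zeta_n$ such that
$$\zeta_n-z_n=o(|z_n|),\qquad v(\zeta_n)\ge H(z_n)-o(|z_n|^\rho).$$

We call $h$ *resonant* if, for some $\theta_0$, the measure $\sigma_h$ vanishes on $(\theta_0,\theta_0+\pi/\rho)$ and has atoms at both endpoints. Resonance forces $\rho\ge1/2$ and $h(\theta_0)+h(\theta_0+\pi/\rho)=0$. So a positive indicator is never resonant. For $\rho=1$, resonance means that the indicator diagram is a segment of positive length.

**Theorem 2.** *Let $0<\rho\le1$, and let $h$ be a $2\pi$-periodic $\rho$-trigonometrically convex function.*

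*(a) Suppose $h$ is not resonant. A subharmonic function of finite type at order $\rho$ with indicator $h$ is of c.r.g. if and only if it grows regularly on the support of its Riesz measure.*

*(b) Suppose $h$ is resonant. Then there is an entire function of finite type at order $\rho$, with indicator $h$ and simple zeros, which satisfies (L) and is not of c.r.g.*

**Theorem 3.** *For every $\rho>1$ there is an entire function of finite type at order $\rho$, with indicator $h\equiv1$ and simple zeros, which satisfies (L) and is not of c.r.g. The same is true when the growth scale $r^\rho$ is replaced by $r\log r$.*

The main new results are Theorem 1, its corollary, and the criterion in Theorem 2(a). Regular growth on a set, in a closely related sense, goes back to Grishin [G]. Leont'ev's question for other orders was studied by Bratishchev [Br]. I have not had access to these two papers, and I claim no priority for special cases with $\rho<1$, or individual counterexamples, that may appear there.

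**Method.** The scaling limits of $v$ solve an obstacle problem with obstacle $H$ (§2). We prove a version of Weiss's monotonicity formula [W] for this problem, assuming no smoothness of $h$ (§3). A Sard-type estimate then shows that all scaling limits are homogeneous (§4). For exponential type one possibility remains: $L$ might behave like $e^{az}$ with $a$ drifting slowly through the diagram. A second monotone quantity excludes this (§5). The examples are in §6.

## 2. Limit functions and the obstacle problem

Put $v_t(z)=t^{-\rho}v(tz)$. Let $X$ be Azarin's *limit set* of $v$. It consists of the subharmonic functions that are $L^1_{\rm loc}$ limits of $v_{t_n}$ with $t_n\to\infty$. We use the following standard facts; see [A, Ch. 3] and [H, Theorems 3.2.12, 3.2.13].

* **(F1)** The family $\{v_t:t\ge1\}$ is relatively compact in $L^1_{\rm loc}$. The set $X$ is nonempty, compact, and invariant under $u\mapsto u_t$ for all $t>0$.
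* **(F2)** Every $u\in X$ has $u(0)=0$, and $\sup_{u\in X}u(z)=H(z)$ for all $z$.
* **(F3)** The function $v$ is of c.r.g. if and only if $X=\{H\}$.
* **(F4)** If subharmonic functions $u_n$ converge in $L^1_{\rm loc}$ to a subharmonic function $u$, and $z_n\to z$, then $\limsup u_n(z_n)\le u(z)$.

Define
$$\mathcal O=\{u\not\equiv-\infty\text{ subharmonic in }\mathbb C:\ u\le H,\quad u=H\text{ on }\operatorname{supp}\Delta u\}.$$
Each $u\in\mathcal O$ is thus a balayage of $H$ onto a closed set, which is not known in advance.

**Lemma 1.** *Suppose $v$ grows regularly on $S=\operatorname{supp}\Delta v$. If $t_n\to\infty$, $v_{t_n}\to u\in X$, $z_n\in S$ and $z_n/t_n\to z\neq0$, then $u(z)=H(z)$. Consequently $X\subset\mathcal O$.*

*Proof.* Take $\zeta_n$ from the definition of regular growth. Then $\zeta_n/t_n\to z$ and $v_{t_n}(\zeta_n/t_n)\ge H(z)-o(1)$. By (F4) and (F2), $u(z)=H(z)$.

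The measures $\Delta v_{t_n}$ converge weakly to $\Delta u$. Hence every $z\in\operatorname{supp}\Delta u$ is a limit of points $z_n/t_n$ with $z_n\in S$. This gives $u=H$ on $\operatorname{supp}\Delta u\setminus\{0\}$. Finally, $u(0)=0=H(0)$. ∎

**Lemma 2.** *Every $u\in\mathcal O$ is continuous and belongs to $W^{1,2}_{\rm loc}$. If $u_n,u\in\mathcal O$ and $u_n\to u$ in $L^1_{\rm loc}$, then $u_n\to u$ locally uniformly and in $W^{1,2}_{\rm loc}$.*

*Proof.* The restriction of $u$ to $\operatorname{supp}\Delta u$ is finite and continuous. By the local Riesz decomposition and the continuity principle for potentials [R, Theorem 3.1.3], $u$ is continuous.

A continuous subharmonic function lies in $W^{1,2}_{\rm loc}$. Indeed, locally its mollifications satisfy $\Delta(u_\varepsilon+M)^2\ge2|\nabla u_\varepsilon|^2$ for a large constant $M$, and one integrates this against a cutoff. For every continuous, compactly supported $g\in W^{1,2}$, mollifying $g$ gives
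$$\int\nabla u\cdot\nabla g=-\int g\,d(\Delta u). \tag{3}$$

The function $H-u\ge0$ is also subharmonic. At its zeros the sub-mean inequality is trivial, and near any other point $u$ is harmonic. Applying (F4) to both $u_n$ and $H-u_n$, we get $u_n(z_n)\to u(z)$ whenever $z_n\to z$. This is locally uniform convergence.

Let $w=u_n-u$. Then $w\ge0$ on $\operatorname{supp}\Delta u_n$ and $w\le0$ on $\operatorname{supp}\Delta u$. For a smooth cutoff $\eta$, (3) therefore gives $\int\nabla w\cdot\nabla(\eta^2w)\le0$. Hence $\|\eta\nabla w\|_2\le2\|w\nabla\eta\|_2\to0$. ∎

## 3. A monotone energy

For $u\in\mathcal O$ write $u(e^{s+i\theta})=e^{\rho s}U(s,\theta)$. Thus $U(s,\theta)\le h(\theta)$, and the scaling $u\mapsto u_{e^\tau}$ is translation by $\tau$ in $s$. Put
$$P(s)=\int_0^{2\pi}U_s^2\,d\theta,\qquad Q(s)=\int_0^{2\pi}(U_\theta^2-\rho^2U^2)\,d\theta,\qquad \mathcal E(u)=\int_0^1(Q-P)\,ds.$$
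By Lemma 2, $P$ and $Q$ are locally integrable, and $\mathcal E$ is continuous on $\mathcal O$ in the $L^1_{\rm loc}$ topology.

**Lemma 3.** *For $u\in\mathcal O$ we have $(Q-P)'=4\rho P$ in the sense of distributions. Hence*
$$\frac d{d\tau}\mathcal E(u_{e^\tau})=4\rho\int_\tau^{\tau+1}P(s)\,ds\ \ge0. \tag{4}$$

*Proof.* Let $\varphi\in C_c^\infty(a,b)$. For small $\varepsilon$ of either sign define
$$U^\varepsilon(s,\theta)=U(s+\varepsilon\varphi(s),\theta),\qquad u^\varepsilon=e^{\rho s}U^\varepsilon .$$
Since $h$ does not depend on $s$, we have $u^\varepsilon\le H$. So $g=u^\varepsilon-u$ is nonpositive on $\operatorname{supp}\Delta u$. It is also continuous, lies in $W^{1,2}$, and has compact support in the annulus $\Omega=\{e^a<|z|<e^b\}$. By (3),
$$\int_\Omega|\nabla u^\varepsilon|^2-\int_\Omega|\nabla u|^2\ge2\int\nabla u\cdot\nabla g=-2\int g\,d(\Delta u)\ge0. \tag{5}$$

In the coordinates $(s,\theta)$, the integrand of the Dirichlet integral is
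$$e^{2\rho s}\big((U_s+\rho U)^2+U_\theta^2\big)=e^{2\rho s}(U_s^2+U_\theta^2-\rho^2U^2)+\partial_s(\rho e^{2\rho s}U^2).$$
The last term has the same integral for $U^\varepsilon$ as for $U$. Let $s_\varepsilon(y)$ be the inverse of the map $s\mapsto y=s+\varepsilon\varphi(s)$. After this change of variable, (5) says that
$$J(\varepsilon)=\int_a^be^{2\rho s_\varepsilon(y)}\left(\frac{P(y)}{s_\varepsilon'(y)}+Q(y)s_\varepsilon'(y)\right)dy$$
has a minimum at $\varepsilon=0$.

The function $J$ is smooth, and $\partial_\varepsilon s_\varepsilon=-\varphi$ at $\varepsilon=0$. Therefore
$$0=J'(0)=\int e^{2\rho y}\big(\varphi'(P-Q)-2\rho\varphi(P+Q)\big)\,dy .$$
With $\phi=e^{2\rho y}\varphi$ this becomes $\int\phi'(P-Q)=4\rho\int\phi P$. Since $\phi$ is an arbitrary test function, the lemma follows. ∎

## 4. All limit functions are homogeneous

Let $\Sigma$ be the set of $2\pi$-periodic functions $k$ with $r^\rho k(\theta)\in\mathcal O$. As a measure,
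$$\Delta(r^\rho k(\theta))=r^{\rho-1}dr\otimes\sigma_k,\qquad \sigma_k=k''+\rho^2k. \tag{6}$$
Thus $k\in\Sigma$ means that $k$ is $\rho$-trigonometrically convex, $k\le h$, and $k=h$ on $\operatorname{supp}\sigma_k$. In particular $h\in\Sigma$. Every $k\in\Sigma$ is Lipschitz. With integrals taken over one period, its energy is
$$E(k):=\mathcal E(r^\rho k)=\int(k'^2-\rho^2k^2)\,d\theta=-\int k\,d\sigma_k .$$

**Lemma 4.** *If $\rho\le1$, then $E(\Sigma)\subset\mathbb R$ has Lebesgue measure zero.*

*Proof.* Let $k_1,k_2\in\Sigma$ and $w=k_1-k_2$. By the contact condition,
$$A:=\int w\,d\sigma_{k_1}\ge0,\qquad B:=-\int w\,d\sigma_{k_2}\ge0 .$$
Integration by parts gives
$$E(k_1)-E(k_2)=B-A,\qquad \int(\rho^2w^2-w'^2)\,d\theta=A+B.$$
Since $\rho\le1$, only the constant Fourier mode can contribute positively to the last integral. Writing $\langle k\rangle$ for the mean of $k$, we obtain
$$|E(k_1)-E(k_2)|\le A+B\le2\pi\big(\langle k_1\rangle-\langle k_2\rangle\big)^2 .$$

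All the means lie in $[0,\langle h\rangle]$, because $2\pi\rho^2\langle k\rangle$ is the mass of $\sigma_k$. Divide this interval into $N$ equal parts. Then $E(\Sigma)$ is covered by $N$ sets of diameter $O(N^{-2})$. Let $N\to\infty$. ∎

The next proof adapts a standard argument about Lyapunov functions on limit sets; compare [Be, Proposition 6.4]. Note that the energy need not be monotone along the trajectory of $v$ itself.

**Proposition 5.** *If $\rho\le1$ and $X\subset\mathcal O$, then $\mathcal E$ is constant on $X$, and every $u\in X$ has the form $r^\rho k(\theta)$ with $k\in\Sigma$.*

*Proof.* Let $m$ and $M$ be the minimum and maximum of $\mathcal E$ on $X$. The closure of $\{v_t:t\ge1\}$ is a compact metrizable space containing $X$. By Tietze's theorem, $\mathcal E|_X$ extends to a continuous function $F$ on this space. The function $g(s)=F(v_{e^s})$ is continuous, and
$$\liminf_{s\to\infty}g(s)=m,\qquad\limsup_{s\to\infty}g(s)=M.$$

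Suppose $m<M$. By Lemma 4 we can choose $c\in(m,M)\setminus E(\Sigma)$. Take $s_n'\to\infty$ with $g(s_n')\to m$. For large $n$, let $s_n$ be the last time before $s_n'$ at which $g=c$. Since $M>c$, these times exist and tend to infinity. Moreover $g\le c$ on $[s_n,s_n']$. Pass to a subsequence such that
$$v_{e^{s_n}}\to u\in X,\qquad s_n'-s_n\to T\in[0,\infty].$$
Then $\mathcal E(u)=c$.

If $T<\infty$, then $v_{e^{s'_n}}\to u_{e^T}$, so $\mathcal E(u_{e^T})=m<c$. This contradicts (4).

If $T=\infty$, then $\mathcal E(u_{e^\tau})=\lim g(s_n+\tau)\le c$ for all $\tau\ge0$. By (4), $P=0$ almost everywhere on $(0,\infty)$. So $u=r^\rho k(\theta)$ for $r\ge1$, for some function $k$. By (F1), $r^\rho k=\lim_{t\to\infty}u_t$ belongs to $X$. Hence $k\in\Sigma$ and $E(k)=c$, contrary to the choice of $c$.

Thus $m=M$. For each $u\in X$ the left side of (4) now vanishes for every real $\tau$. Hence $U_s=0$. ∎

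We also need a simple property of $\Sigma$.

**Lemma 6.** *If $k_1,k_2\in\Sigma$, then every bounded component $(\alpha,\beta)$ of $\{\theta\in\mathbb R:k_1(\theta)>k_2(\theta)\}$ has length at least $\pi/\rho$.*

*Proof.* On $(\alpha,\beta)$ we have $k_2<h$, so $\sigma_{k_2}=0$ there. Hence $w=k_1-k_2>0$ satisfies $w''+\rho^2w\ge0$ on this interval, and $w$ vanishes at its endpoints. Multiplying by $w$ and integrating gives $\int_\alpha^\beta w'^2\le\rho^2\int_\alpha^\beta w^2$. Wirtinger's inequality then gives $\pi/(\beta-\alpha)\le\rho$. ∎

## 5. Proofs of the positive results

### Proof of Theorem 2(a)

A function of c.r.g. grows regularly on every set, since the points $\zeta_n$ can be chosen outside the exceptional discs.

Conversely, suppose $v$ grows regularly on $S=\operatorname{supp}\Delta v$ and $h$ is not resonant. We must show that $X=\{H\}$.

If $\sigma_h=0$, then $H$ is harmonic. For $u\in X$, the subharmonic function $u-H\le0$ vanishes at the origin, so $u=H$. We may therefore assume $\sigma_h\ne0$.

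By Lemma 1 and Proposition 5,
$$X=\{r^\rho k:k\in\mathcal K\}$$
for a set $\mathcal K\subset\Sigma$ on which $E$ is constant. By Lemma 2, $\mathcal K$ is compact in the uniform norm.

**The case $\rho<1$.** Let $k_1,k_2\in\mathcal K$. If the disjoint sets $\{k_1>k_2\}$ and $\{k_2>k_1\}$ were both nonempty, Lemma 6 would give each of them measure greater than $\pi$ in a period. This is impossible, so $\mathcal K$ is totally ordered. An element of $\mathcal K$ with the largest mean is then its greatest element. By (F2) it equals $h$. Thus $h\in\mathcal K$.

For any $k\in\mathcal K$ we have $\int k\,d\sigma_k=\int h\,d\sigma_k=\int k\,d\sigma_h$. Therefore
$$0=E(k)-E(h)=\int(h-k)\,d\sigma_h .$$
So $w=h-k\ge0$ vanishes on the nonempty set $\operatorname{supp}\sigma_h$, as well as on $\operatorname{supp}\sigma_k$.

Suppose $w\not\equiv0$, and let $(\alpha,\beta)$ be a component of $\{w>0\}$. It is bounded, and both $\sigma_h$ and $\sigma_k$ vanish on it. Hence $\beta=\alpha+\pi/\rho$, and $w=c\sin\rho(\theta-\alpha)$ on $(\alpha,\beta)$ with $c>0$. Since $w\ge0$ everywhere, $w'$ has positive jumps at $\alpha$ and $\beta$. So $\sigma_h=\sigma_k+w''+\rho^2w$ has atoms at both points, and $h$ is resonant. This contradiction shows that $\mathcal K=\{h\}$.

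**The case $\rho=1$.** The indicator diagram is neither a point nor a segment, so it has interior points. Subtracting a linear function $\operatorname{Re}(a_0z)$ from $v$ changes neither the hypothesis nor the conclusion. We may therefore assume $h>0$.

*Step 1: every $k\in\Sigma\setminus\{h\}$ has $\sigma_k=0$.* By Lemma 6, the set $\{h>k\}$ contains an interval $(\alpha,\alpha+\pi)$. There $\sigma_k=0$, so
$$k(\alpha)+k(\alpha+\pi)=0 .$$
Over a period,
$$\int\sin(\theta-\alpha)\,d\sigma_k=\int\cos(\theta-\alpha)\,d\sigma_k=0 .$$
The first equality shows that $\sigma_k$ is concentrated at $\alpha$ and $\alpha+\pi$ modulo $2\pi$. The second shows that the two masses are equal. If they were positive, we would have $k=h>0$ at both points, which is impossible. So $\sigma_k=0$.

Such $k$ have $E(k)=0$, whereas $E(h)=-\int h\,d\sigma_h<0$. Since $E$ is constant on $\mathcal K$, either $X=\{H\}$, or
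$$\text{every }u\in X\text{ has the form }u(z)=\operatorname{Re}(az),\quad a\in\mathbb C. \tag{7}$$
We assume (7) and derive a contradiction.

*Step 2: tracking the coefficient $a$.* Let $\chi$ be a smooth radial function, nonincreasing in $|z|$, equal to $1$ for $|z|\le1/2$ and to $0$ for $|z|\ge1$. Put
$$\psi(z)=\frac1{2\pi}\Delta\frac{\chi(z)}z\quad(z\ne0),\qquad\psi(0)=0.$$
This is a smooth function supported in $1/2\le|z|\le1$. Writing $q(r)=\chi(r)/r$ and $dA$ for area measure, we compute
$$\int\operatorname{Re}(az)\,\psi\,dA=\frac a2\int_{1/2}^1(r^2q'-rq)'\,dr=a .$$
Define $b_j=\int v_{2^j}\psi\,dA$. By (F1) this sequence is bounded. If $v_{2^j}\to\operatorname{Re}(az)$ along a subsequence, then $b_j\to a$ along that subsequence.

Let $\mu=\Delta v/2\pi$ and $\chi_j(\zeta)=\chi(2^{-j-1}\zeta)-\chi(2^{-j}\zeta)$. The function $\chi_j$ is nonnegative and supported in $\Omega_j=\{2^{j-1}\le|\zeta|\le2^{j+1}\}$. A change of variables gives
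$$b_{j+1}-b_j=\frac1{2\pi}\int v\,\Delta\frac{\chi_j(\zeta)}\zeta\,dA=\int\frac{\chi_j(\zeta)}{\zeta}\,d\mu(\zeta). \tag{8}$$

*Step 3: the coefficient can only move outwards.* Let $c=\frac12\min h>0$. We claim that for all large $j$,
$$\operatorname{Re}(b_j\zeta)\ge c|\zeta|\qquad\text{for all }\zeta\in S\cap\Omega_j. \tag{9}$$
Otherwise there are points $\zeta_j\in S\cap\Omega_j$ violating (9) for infinitely many $j$. By (F1) and (7), along a subsequence we have $v_{2^j}\to\operatorname{Re}(a\,\cdot)$, $b_j\to a$ and $2^{-j}\zeta_j\to z\ne0$. Then $\operatorname{Re}(az)\le c|z|<H(z)$, contradicting Lemma 1.

By (8) and (9), for large $j$,
$$
\begin{aligned}
|b_{j+1}|^2-|b_j|^2&\ge2\operatorname{Re}\big(b_j\,\overline{(b_{j+1}-b_j)}\big)
=2\int\chi_j(\zeta)\frac{\operatorname{Re}(b_j\zeta)}{|\zeta|^2}\,d\mu(\zeta)\\
&\ge2c\int\frac{\chi_j(\zeta)}{|\zeta|}\,d\mu(\zeta)\ \ge\ 2c\,|b_{j+1}-b_j| .
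\end{aligned}
$$
Since $(b_j)$ is bounded, summing gives $\sum|b_{j+1}-b_j|<\infty$. So $b_j$ has a limit $a$, and the whole sequence $v_{2^j}$ converges to $\operatorname{Re}(az)$.

Writing $t=2^jx$ with $1\le x<2$, we conclude that $v_t\to\operatorname{Re}(az)$ as $t\to\infty$. By (F2), $H(z)=\operatorname{Re}(az)$, which contradicts $h>0$. Hence (7) is impossible, and $X=\{H\}$. ∎

### Proof of Theorem 1

By Cauchy's inequality there are points $\zeta_n$ with $|\zeta_n-\lambda_n|=1$ and $|L(\zeta_n)|\ge|L'(\lambda_n)|$. So (L) implies that $\log|L|$ grows regularly on the zero set, which is the support of its Riesz measure. The indicator is not resonant, and Theorem 2(a) applies. ∎

### Proof of the Corollary

Clearly statement 3 implies statement 1.

For $f(z)=e^{\xi z}$ we have $a_n(f)=L(\xi)/\big((\xi-\lambda_n)L'(\lambda_n)\big)$. If statement 1 holds, the terms of the series are bounded at each $z\in D$. Hence
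$$\log|L'(\lambda_n)|\ge\operatorname{Re}(\lambda_nz)-\log|\xi-\lambda_n|-C_z .$$
Given $\varepsilon>0$, choose finitely many $z_i\in D$ such that $\max_i\operatorname{Re}(\lambda z_i)\ge H(\lambda)-\varepsilon|\lambda|$ for all $\lambda$. Applying the inequality at these points gives (L).

If (L) holds, then $L$ is of c.r.g. by Theorem 1. There are arbitrarily large circles $|\lambda|=R$ that miss the exceptional discs, so (2) holds. The sufficiency part of Leont'ev's theorem now gives statement 3. ∎

## 6. Sharpness

Fix $\kappa>0$ and put $r_n=(n/\kappa)^{1/\rho}$.

**Lemma 7.** *Let $L$ be entire and of finite type at order $\rho$. Suppose its zeros are simple and lie on the circles $|z|=r_n$, at most one on each. Let $v=\log|L|$ and $u\in X$.*

*(i) If $u$ and $r^\rho k(\theta)$ have the same Riesz measure in $\mathbb C\setminus\{0\}$, where $k$ is $\rho$-trigonometrically convex, then $u=r^\rho k$ for $\rho\notin\mathbb N$. For $\rho\in\mathbb N$, $u=r^\rho k+\operatorname{Re}(az^\rho)$ with some $a\in\mathbb C$.*

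*(ii) If $v_{|\lambda|}\to u$ and $\lambda/|\lambda|\to z$ along a sequence of zeros $\lambda\to\infty$, then along that sequence*
$$\liminf|\lambda|^{-\rho}\log|L'(\lambda)|\ge u(z).$$

*Proof.* (i) Both functions are finite at $0$, so neither Riesz measure has an atom there. Their difference is therefore harmonic in $\mathbb C$. Since $u\le H$ and $u(0)=0$, the mean of $|u|$ on $|z|=r$ is at most $Cr^\rho$ for all $r>0$. The same holds for the difference. Letting $r\to0$ and $r\to\infty$ removes all terms of degree other than $\rho$ from its expansion.

(ii) Let $t=|\lambda|$. For $s\le t/2$, the number of other zeros within distance $s$ of $\lambda$ is at most $Cst^{\rho-1}$, because $|m-n|=\kappa|r_m^\rho-r_n^\rho|$. Fix $0<\delta<1/2$. For $0<s\le\delta t$, Jensen's formula gives
$$\log|L'(\lambda)|+\log s\ge\frac1{2\pi}\int_0^{2\pi}v(\lambda+se^{i\theta})\,d\theta-C\delta t^\rho .$$
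Average over $s$ with weight $2s/(\delta t)^2$, divide by $t^\rho$, and pass to the limit. The lower limit in (ii) is at least the area mean of $u$ over the disc $|\zeta-z|<\delta$, minus $C\delta$. This is at least $u(z)-C\delta$. Let $\delta\to0$. ∎

We also use Lindelöf's theorem [Lv, Ch. I]. A canonical product of genus $\lfloor\rho\rfloor$ with $O(r^\rho)$ zeros in $|z|\le r$ is of finite type at order $\rho$ if $\rho\notin\mathbb N$. For $\rho\in\mathbb N$ the same holds provided the sums $\sum_{|\lambda|\le r}\lambda^{-\rho}$ are bounded.

### Proof of Theorem 2(b)

First let $\rho<1$, and let $h$ be resonant at $\theta_0$. Let $w$ be the $2\pi$-periodic function equal to $\sin\rho(\theta-\theta_0)$ on $[\theta_0,\theta_0+\pi/\rho]$ and to $0$ on the rest of the period. Put $k_c=h-cw$. For a small $c_0>0$ and all $c\in[0,c_0]$, we have on the circle
$$\sigma_{k_c}=\sigma_h-c\rho(\delta_{\theta_0}+\delta_{\theta_0+\pi/\rho})\ge0 .$$
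Also $k_c=h$ on $\operatorname{supp}\sigma_h$.

Let $m$ be the mass of $\sigma_h$ on the circle. Set $\kappa=m/(2\pi\rho)$ and $c(r)=c_0\sin^2\log\log(r+e)$. Independently for each $n$, place a point on $|z|=r_n$ with argument distributed according to the sub-probability measure $\sigma_{k_{c(r_n)}}/m$. With the remaining probability place no point.

Almost surely all the arguments lie in $\operatorname{supp}\sigma_h$. Note that $c(xt)-c(t)\to0$ as $t\to\infty$, locally uniformly in $x>0$. The strong law of large numbers, applied to a countable dense set of continuous functions $\varphi$ on the circle, shows that almost surely
$$t^{-\rho}\sum_{|\lambda|\le t}\varphi(\arg\lambda)=\frac1{2\pi\rho}\int\varphi\,d\sigma_{k_{c(t)}}+o(1)$$
for every continuous $\varphi$. Fix such a configuration, and let $L(z)=\prod(1-z/\lambda)$.

By (F1), (6) and Lemma 7(i), $v_{t_j}\to r^\rho k_c$ whenever $t_j\to\infty$ and $c(t_j)\to c$. Hence
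$$X=\{r^\rho k_c:0\le c\le c_0\}.$$
So $L$ has indicator $h$ and is not of c.r.g. Since $k_c=h$ on $\operatorname{supp}\sigma_h$, Lemma 7(ii) gives (L).

Now let $\rho=1$. Then $h(\theta)=\operatorname{Re}(ae^{i\theta})+b|\sin(\theta-\theta_0)|$ with $b>0$. Let $G$ be the function just constructed for order $1/2$ and the resonant indicator $b|\sin(\theta/2)|$. Then $L(z)=e^{az}G(e^{-2i\theta_0}z^2)$ has the required properties. ∎

### Proof of Theorem 3

Let $\rho>1$ and $\ell=2\pi-2\pi/\rho$. Define a $2\pi$-periodic $C^1$ function by
$$k(\theta)=\cos\rho\theta\ \text{ on }[-2\pi/\rho,0],\qquad k(\theta)=1\ \text{ on }[0,\ell].$$
Then $\sigma_k=\rho^2\mathbf 1_{[0,\ell]}\,d\theta$ on the circle. The Riesz mass of $r^\rho k$ in $|z|\le r$ is $(\rho-1)r^\rho$. We shall rotate this profile slowly.

Take $\kappa=\rho-1$ and $\gamma(r)=\log\log(\kappa r^\rho)$. For $n\ge3$ put
$$\gamma_n=\gamma(r_n)=\log\log n,\qquad\theta_n=\ell\,\{n\sqrt2\},\qquad\varepsilon_n=\frac2{(\rho-1)\log n},$$
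where $\{\cdot\}$ is the fractional part, and set
$$\lambda_n=r_n\exp\big(i(\gamma_n+\theta_n+\varepsilon_n\cos\rho\theta_n)\big).$$
Let $\Pi$ be the canonical product of genus $\lfloor\rho\rfloor$ with these zeros. We construct $L$ of finite type, with the same zeros, such that
$$v_{t_j}\to r^\rho k(\theta-\gamma_*)\quad\text{whenever }t_j\to\infty\text{ and }\gamma(t_j)\to\gamma_*\pmod{2\pi}. \tag{10}$$

The $\theta_n$ are equidistributed in $[0,\ell]$, $\varepsilon_n\to0$, and $\gamma(xt)-\gamma(t)\to0$ locally uniformly in $x>0$. So along any such sequence $t_j$, the measures $t_j^{-\rho}\sum_n\delta_{\lambda_n/t_j}$ converge to the Riesz measure of $r^\rho k(\theta-\gamma_*)$. If $\rho\notin\mathbb N$, then (F1) and Lemma 7(i) give (10) for $L=\Pi$.

Let $\rho\in\mathbb N$. Then $e^{-i\rho\theta_n}=q^n$, where $q=e^{-2\pi i(\rho-1)\sqrt2}$ and $q^2\ne1$. Hence
$$\lambda_n^{-\rho}=\frac{\rho-1}n\,e^{-i\rho\gamma_n}\Big(q^n-\frac{i\rho\varepsilon_n}2(1+q^{2n})+O(\varepsilon_n^2)\Big).$$
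The terms containing $q^n$ or $q^{2n}$ have convergent sums, by summation by parts. The error terms are absolutely summable. The remaining term is
$$-\frac{i\rho\, e^{-i\rho\gamma_n}}{n\log n}=e^{-i\rho\gamma_{n+1}}-e^{-i\rho\gamma_n}+O(n^{-2}).$$
Thus, for some constant $C_0$,
$$Z(r):=\sum_{|\lambda_n|\le r}\lambda_n^{-\rho}=e^{-i\rho\gamma(r)}+C_0+o(1).$$

Put $L(z)=e^{-C_0z^\rho/\rho}\,\Pi(z)$. By Lindelöf's theorem it is of finite type. Expanding the logarithm of each primary factor gives
$$
\begin{aligned}
\frac1{\pi t^\rho}\int_0^{2\pi}v(te^{i\theta})e^{-i\rho\theta}d\theta
&=-\frac{C_0}\rho+\frac1\rho\sum_{|\lambda_n|\le t}\lambda_n^{-\rho}\Big(1-\frac{|\lambda_n|^{2\rho}}{t^{2\rho}}\Big)\\
&=-\frac{C_0}\rho+\frac1\rho\int_0^1Z(xt)\,d(x^{2\rho})=\frac{e^{-i\rho\gamma(t)}}\rho+o(1).
\end{aligned}
\tag{11}
$$
On the other hand,
$$\frac1\pi\int_0^{2\pi}k(\theta-\gamma_*)e^{-i\rho\theta}d\theta=\frac{e^{-i\rho\gamma_*}}\rho .$$
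Apply (11) at $t=xt_j$ and integrate over $1\le x\le2$, which allows passage to an $L^1_{\rm loc}$ limit. Comparing the two formulas shows that $a=0$ in Lemma 7(i). So (10) holds for integer $\rho$ too.

By (10), $X$ consists of all rotations of $r^\rho k(\theta)$. So the indicator is $\max k=1$, and $L$ is not of c.r.g. Modulo $2\pi$, the number $\arg\lambda_n-\gamma(|\lambda_n|)$ lies within $o(1)$ of $[0,\ell]$, where $k=1$. Lemma 7(ii) therefore gives (L).

**The scale $r\log r$.** Now let $\gamma(r)=\log\log\log(r+16)$ and
$$\lambda_n=ne^{i\gamma(n)},\qquad L(z)=\prod_{n\ge1}(1-z/\lambda_n)e^{z/\lambda_n}.$$
For each $\varepsilon>0$, $\gamma(n)-\gamma(r)\to0$ uniformly for $r^\varepsilon\le n\le2r$. Hence
$$\sum_{n\le2r}1/\lambda_n=(e^{-i\gamma(r)}+o(1))\log r.$$
On $|z|=r$ the factors with $n>2r$ contribute $O(r)$ to $\log|L|$. So, uniformly in $\theta$,
$$\log|L(re^{i\theta})|=\big(\cos(\theta-\gamma(r))+o(1)\big)r\log r+\sum_{n\le2r}\log|1-re^{i\theta}/\lambda_n| .$$

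The last sum is at most $\sum_{n\le2r}\log(1+r/n)=O(r)$. For $r\in\mathbb N+\frac12$ it is at least $\sum_{n\le2r}\log|1-r/n|\ge-Cr$, by Stirling's formula. Thus the indicator in the scale $r\log r$ is identically $1$. But $|L|<1$ on a quarter of every large circle, so $L$ is not of c.r.g.

Finally,
$$\prod_{n\le2m,\ n\ne m}|1-\lambda_m/\lambda_n|\ \ge\prod_{n\le2m,\ n\ne m}\frac{|n-m|}{n}=\frac{(m!)^2}{(2m)!}\ge4^{-m}.$$
The same decomposition at $z=\lambda_m$ therefore gives $\log|L'(\lambda_m)|\ge(1-o(1))\,m\log m$. This is (L) in the scale $r\log r$. ∎
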